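\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}

\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Lp}{L(\mathfrak{sl}_2)^+}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf The Tetrahedron algebra and the three-point
$\mathfrak{sl}_2$ loop algebra: \\ a short proof of the isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
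Let $\K$ be a field of characteristic $0$. Hartwig and Terwilliger proved
that the Tetrahedron algebra over $\K$ is isomorphic to
$\sltwo\otimes\K[T,T^{-1},(T-1)^{-1}]$, and that as a vector space it is the
direct sum of three copies of the Onsager algebra. We prove these results
by a short argument that starts from the defining relations. The earlier
proofs quote the theorem that the Dolan--Grady relations present the Onsager
algebra. Here that theorem is obtained along the way, from one automorphism
and one brief induction.
\end{abstract}

\section{Introduction}

\noindent
Onsager's solution of the planar Ising model \cite{Onsager} rests on a Lie
algebra with a basis $A_m,G_l$ $(m\in\Z,\ l\in\N)$ such that
\begin{equation}
\label{eq:ons}
[A_{m+l},A_m]=2G_l,\qquad [G_l,A_m]=A_{m+l}-A_{m-l},\qquad [G_k,G_l]=0.
\end{equation}
Here $\N=\{1,2,\ldots\}$, and the scalars lie in a field $\K$ of
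characteristic $0$. The elements $A=A_0$ and $B=A_1$ satisfy the Dolan--Grady
relations \cite{DG}
\begin{equation}
\label{eq:dg}
[A,[A,[A,B]]]=4[A,B],\qquad\qquad [B,[B,[B,A]]]=4[B,A].
\end{equation}
By work of Perk \cite{Perk}, Davies \cite{Davies} and Roan \cite{Roan}, these
are defining relations. We refer to this fact as the {\it presentation
theorem}. The argument of Davies and Roan is a long sequence of commutator
calculations, written out in \cite[Chapter~2]{ElChaar}. In \cite{Stokman}
Stokman deduced a more general result from the Gabber--Kac theorem on
Kac--Moody algebras.

\medskip
\noindent
In \cite{HT} Hartwig and Terwilliger placed three pairs satisfying
(\ref{eq:dg}) on the opposite edges of a tetrahedron, as follows.

\begin{definition}
\label{def:tet}
\rm
\cite[Definition~1.1]{HT}
Put $\I=\{0,1,2,3\}$. The {\it Tetrahedron algebra} $\boxtimes$ is the Lie
algebra over $\K$ with one generator $X_{ij}$ for each ordered pair of distinct
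$i,j\in\I$, subject to the relations below. In each relation, different letters
stand for different elements of $\I$.
\begin{enumerate}
\item[(i)] $X_{ij}+X_{ji}=0$.
\item[(ii)] $[X_{hi},X_{ij}]=2X_{hi}+2X_{ij}$.
\item[(iii)] $[X_{hi},[X_{hi},[X_{hi},X_{jk}]]]=4[X_{hi},X_{jk}]$.
\end{enumerate}
\end{definition}

\noindent
We will give a new proof of their main results
\cite[Theorems~11.5, 11.6, Corollary~12.5]{HT}:
\begin{itemize}
\item
There is an explicit isomorphism $\sigma$ from $\boxtimes$ to
$\sltwo\otimes\K[T,T^{-1},(T-1)^{-1}]$, where $T$ is an indeterminate.
\item
The vector space $\boxtimes$ is the direct sum of the subalgebras
$\Omega,\Omega',\Omega''$ generated by $\{X_{12},X_{03}\}$,
$\{X_{23},X_{01}\}$, $\{X_{31},X_{02}\}$.
\item
All three summands are copies of the Onsager algebra, whether that algebra is
defined by (\ref{eq:ons}) or by (\ref{eq:dg}).
\end{itemize}

\noindent
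The proof in \cite{HT} computes six families of brackets between $\Omega$ and
$\Omega'$, and expands the image of a spanning set in Chebyshev polynomials.
The simplest earlier proof that we know is due to Elduque
\cite[Section~1]{Elduque}; see also \cite[Chapter~4]{ElChaar}. Elduque replaces
the six families by a general lemma. He then proves that $\sigma$ is surjective
by means of an auxiliary basis, and that it is injective by an argument on
the ideals of the Onsager algebra. Both proofs quote the presentation theorem,
which supplies the upper bound on the size of $\Omega$ and is the hardest
ingredient.

\medskip
\noindent
Our proof quotes no result from these papers, and it is simpler in three
places. The main one is the upper bound, which we obtain by comparing
$[G_1,G_n]$ with $[G_n,G_1]$ (Section~2). Next, the existence of $\sigma$ is
read off from four vectors in a plane (Section~3). Finally, one dimension count
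gives injectivity and surjectivity together (Sections~5 and~6).

\medskip
\noindent
Several of the ideas come from earlier work. The automorphism $\tau$ of
Section~2, and its use in defining the $A_m$, form the classical version of a
construction of Baseilhac and Kolb \cite[Section~3.1]{BK} for the $q$-Onsager
algebra, which in turn follows Damiani \cite{Damiani}. The Jacobi expansion of
$[G_r,G_s]$ occurs in Roan's argument as presented in
\cite[Chapter~2]{ElChaar}. There it is applied once the first relation in
(\ref{eq:ons}) is granted, whereas we use it to prove that relation. The four
vectors of Section~3 are an instance of Hartwig's four flags \cite{Hartwig},
and the resulting matrices, with $T$ specialized to a scalar, appear in
\cite{IT}. The argument of Section~4 is Elduque's. In Section~5, the spaces
$\Delta,\Delta',\Delta''$ and Lemma~\ref{lem:delta} are from \cite{HT}, and
formula (\ref{eq:dihedral}) is a variant of Roan's loop realization
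\cite{Roan}.

\section{The Onsager algebra}

\noindent
In this section we derive (\ref{eq:ons}) from (\ref{eq:dg}).

\begin{definition}
\label{def:O}
\rm
Let $O$ be the Lie algebra over $\K$ presented by generators $A,B$ and the
relations (\ref{eq:dg}). Put $G=[B,A]/2$.
\end{definition}

\begin{note}
\rm
We assume nothing else about $O$. It will be identified with Onsager's
original algebra in Theorem~\ref{thm:basis}.
\end{note}

\begin{lemma}
\label{lem:tau}
$O$ has an automorphism $\tau$ such that
\[
\tau(A)=B,\qquad\qquad \tau(B)=A+[G,B],\qquad\qquad \tau(G)=G.
\]
\end{lemma}
\begin{pf}
Put $\delta=\ad B$, and for $n\in\Z$ let $O_n$ be the kernel of $\delta-2n$.
The sum of the $O_n$ is direct, and $[O_m,O_n]\subseteq O_{m+n}$ because
$\delta$ is a derivation. We have $B\in O_0$. By (\ref{eq:dg}) we have
$\delta(\delta-2)(\delta+2)A=0$, so $A=P_{-1}+P_0+P_1$ with $P_n\in O_n$.
Hence the $O_n$ span $O$, and the map $\rho$ that acts on $O_n$ as $(-1)^n$ is
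an automorphism of $O$. From $G=P_1-P_{-1}$ and $[G,B]=-2P_1-2P_{-1}$ we get
\[
\rho(B)=B,\qquad\qquad \rho(A)=A+[G,B],\qquad\qquad \rho(G)=-G.
\]
By the symmetry of (\ref{eq:dg}) there is an automorphism $\pi$ of $O$ that
exchanges $A$ and $B$. It sends $G$ to $-G$. Take $\tau=\rho\circ\pi$.
\end{pf}

\begin{definition}
\label{def:AG}
\rm
For $m\in\Z$ put $A_m=\tau^m(A)$ and $G_m=[A_m,A_0]/2$. In particular $A_0=A$,
$A_1=B$, $G_0=0$, $G_1=G$.
\end{definition}

\begin{proposition}
\label{prop:rel}
For all integers $l\geq0$ and $m$,
\begin{align}
[A_{m+l},A_m]&=2G_l,\label{eq:AA}\\
[G_l,A_m]&=A_{m+l}-A_{m-l}.\label{eq:GA}
\end{align}
Moreover $[G_r,G_s]=0$ for all $r,s\geq0$.
\end{proposition}
\begin{pf}
For a given $l$, equation (\ref{eq:AA}) holds for all $m$ if and only if $\tau$
fixes $G_l$. In that case it is enough to check (\ref{eq:GA}) for one value of
$m$, since we may then apply powers of $\tau$. Both equations are trivial for
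$l=0$. They hold for $l=1$, since Lemma~\ref{lem:tau} gives $\tau(G_1)=G_1$ and
$[G_1,A_1]=A_2-A_0$.

Let $n\geq1$ and assume both equations for $0\leq l\leq n$. For
$0\leq r,s\leq n$, the Jacobi identity and (\ref{eq:GA}) give
\[
2[G_r,G_s]=[G_r,[A_s,A_0]]=[A_{s+r}-A_{s-r},A_0]+[A_s,A_r-A_{-r}].
\]
We have $[A_{s-r},A_0]=[A_s,A_r]$ by (\ref{eq:AA}) at $l=|s-r|$, and
$[A_s,A_{-r}]=2\tau^{-r}(G_{r+s})$ by Definition~\ref{def:AG}. Therefore
\begin{equation}
\label{eq:key}
[G_r,G_s]=(1-\tau^{-r})G_{r+s}.
\end{equation}
Put $C=[G_1,G_n]=(1-\tau^{-1})G_{n+1}$. Since $\tau$ fixes $G_1$ and $G_n$, it
fixes $C$. So
\[
-C=[G_n,G_1]=(1-\tau^{-n})G_{n+1}=(1+\tau^{-1}+\cdots+\tau^{1-n})C=nC.
\]
As $\K$ has characteristic $0$, this forces $C=0$. Thus $\tau$ fixes $G_{n+1}$,
and (\ref{eq:AA}) holds for $l=n+1$. In particular $2G_{n+1}=[A_1,A_{-n}]$.
Using the Jacobi identity with $[A_1,A_0]=2G_1$ and $[A_0,A_{-n}]=2G_n$, we get
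\[
[G_{n+1},A_0]=[G_1,A_{-n}]+[G_n,A_1]=A_{n+1}-A_{-n-1}.
\]
So (\ref{eq:GA}) holds for $l=n+1$, and the induction is complete. The last
assertion now follows from (\ref{eq:key}).
\end{pf}

\begin{corollary}
\label{cor:span}
The elements
\begin{equation}
\label{eq:list}
A_m,\ G_l\qquad\qquad m\in\Z,\quad l\in\N
\end{equation}
span $O$.
\end{corollary}
\begin{pf}
Their span contains $A,B$ and is a subalgebra by Proposition~\ref{prop:rel}.
\end{pf}

\section{The three-point $\mathfrak{sl}_2$ loop algebra}

\noindent
In this section we construct the homomorphism $\sigma$.

\begin{definition}
\rm
Put $\cA=\K[T,T^{-1},(T-1)^{-1}]$. The {\it three-point $\sltwo$ loop algebra}
is $\Lp=\sltwo\otimes\cA$. We regard it as the Lie algebra over $\K$ of all
$2\times2$ matrices with entries in $\cA$ and trace $0$.
\end{definition}

\noindent
Consider the following vectors in $\cA^2$:
\[
v_0=\begin{pmatrix}1\\T\end{pmatrix},\qquad
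v_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad
v_2=\begin{pmatrix}1\\1\end{pmatrix},\qquad
v_3=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Any two of them have determinant $\pm1$, $\pm T$ or $\pm(T-1)$, and so form an
$\cA$-basis for $\cA^2$.

\begin{definition}
\rm
For distinct $i,j\in\I$ let $x_{ij}\in\Lp$ be the matrix such that
\[
x_{ij}v_i=-v_i,\qquad\qquad x_{ij}v_j=v_j.
\]
Observe that $x_{ji}=-x_{ij}$ and $x_{ij}^2=1$.
\end{definition}

\begin{lemma}
\label{lem:uw}
Let $h,i,j\in\I$ be mutually distinct. Then $u=x_{hi}$ and $w=x_{ij}$ satisfy
\[
[u,w]=2u+2w,\qquad\qquad uw+wu=-2.
\]
\end{lemma}
\begin{pf}
Both $w-1$ and $u+1$ map $\cA^2$ into $\cA v_i$, while both $u-1$ and $w+1$
annihilate $v_i$. So $(u-1)(w-1)=0$ and $(w+1)(u+1)=0$. Take the difference and
the sum of these equations.
\end{pf}

\begin{proposition}
\label{prop:sigma}
The assignment $X_{ij}\mapsto x_{ij}$ extends to a Lie algebra homomorphism
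$\sigma:\boxtimes\to\Lp$.
\end{proposition}
\begin{pf}
We have seen that the $x_{ij}$ satisfy Definition~\ref{def:tet}(i),(ii). They
satisfy (iii) because for any matrices $u,w$ with $u^2=1$,
\[
[u,[u,[u,w]]]=u^3w-3u^2wu+3uwu^2-wu^3=4[u,w].
\]
\end{pf}

\noindent
We now put $\sigma$ in coordinates. Define $T'=1-T^{-1}$, $T''=(1-T)^{-1}$ and
\[
X=\begin{pmatrix}-1&2\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}-1&0\\-2&1\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These matrices form a basis for $\sltwo$, and hence an $\cA$-basis for $\Lp$.

\begin{lemma}
\label{lem:coord}
We have
\begin{align*}
x_{12}&=X,& x_{03}&=TY+(T-1)Z,\\
x_{23}&=Y,& x_{01}&=T'Z+(T'-1)X,\\
x_{31}&=Z,& x_{02}&=T''X+(T''-1)Y.
\end{align*}
\end{lemma}
\begin{pf}
For the left column apply $X,Y,Z$ to $v_1,v_2,v_3$. The three sums in the right
column are
\[
\begin{pmatrix}-1&0\\-2T&1\end{pmatrix},\qquad
\begin{pmatrix}1&-2T^{-1}\\0&-1\end{pmatrix},\qquad
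\frac1{1-T}\begin{pmatrix}-1-T&2\\-2T&1+T\end{pmatrix}.
\]
Each sends $v_0$ to $-v_0$, and they fix $v_3,v_1,v_2$ respectively.
\end{pf}

\begin{note}
\rm
By Lemma~\ref{lem:coord}, our $\sigma$ is the map of
\cite[Proposition~6.5]{HT}.
\end{note}

\section{A spanning set for $\boxtimes$}

\noindent
In this section we show that three images of the list (\ref{eq:list}) span
$\boxtimes$.

\begin{definition}
\label{def:iota}
\rm
Let $\iota,\iota',\iota''$ be the homomorphisms $O\to\boxtimes$ that send the
pair $(A,B)$ to
\[
(X_{12},X_{03}),\qquad\qquad (X_{23},X_{01}),\qquad\qquad (X_{31},X_{02})
\]
respectively. They exist by Definition~\ref{def:tet}(iii). Their images are
$\Omega,\Omega',\Omega''$.
\end{definition}

\begin{proposition}
\label{prop:sum}
We have $\boxtimes=\Omega+\Omega'+\Omega''$.
\end{proposition}
\begin{pf}
We follow \cite[Section~1]{Elduque}. Let $S,S',S''$ be the spans of the three
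pairs in Definition~\ref{def:iota}. Generators from different pairs share
exactly one index, so $[S,S']\subseteq S+S'$ by
Definition~\ref{def:tet}(i),(ii). Hence $S+\Omega'$ is invariant under
$\ad S'$. It is then invariant under $\ad\Omega'$, because $S'$ generates
$\Omega'$. Thus $[S,\Omega']\subseteq S+\Omega'$, and in the same way
$[S,\Omega'']\subseteq S+\Omega''$. It follows that $\Omega+\Omega'+\Omega''$
is invariant under $\ad S$, and by symmetry under $\ad S'$ and $\ad S''$. So it
is an ideal of $\boxtimes$, and it contains every generator.
\end{pf}

\section{A basis for $L(\mathfrak{sl}_2)^+$}

\noindent
In this section we show that $\sigma$ takes our spanning set to a basis.

\begin{definition}
\rm
Define subspaces of $\Lp$ by
\begin{align*}
\Delta&=\K[T]X+T\K[T]Y+(T-1)\K[T]Z,\\
\Delta'&=\K[T']Y+T'\K[T']Z+(T'-1)\K[T']X,\\
\Delta''&=\K[T'']Z+T''\K[T'']X+(T''-1)\K[T'']Y.
\end{align*}
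\end{definition}

\begin{lemma}
\label{lem:delta}
The vector space $\Lp$ is the direct sum of $\Delta,\Delta',\Delta''$.
\end{lemma}
\begin{pf}
We have $\K[T']=\K[T^{-1}]$ and $\K[T'']=\K[(T-1)^{-1}]$. By partial fractions,
$\cA/\K$ is the direct sum of $\K[T]/\K$, $\K[T']/\K$, $\K[T'']/\K$. So $\cA$
is the direct sum of any one of these three polynomial rings and any
complements of $\K$ in the other two. The coefficients of $X$ in
$\Delta,\Delta',\Delta''$ form a decomposition of this kind, and so do those of
$Y$ and those of $Z$.
\end{pf}

\begin{proposition}
\label{prop:basis}
The maps $\sigma\iota$, $\sigma\iota'$, $\sigma\iota''$ send the list
(\ref{eq:list}) to a basis for $\Delta$, $\Delta'$, $\Delta''$ respectively.
\end{proposition}
\begin{pf}
Write $a_m=\sigma\iota(A_m)$ and $g_m=\sigma\iota(G_m)$. By
Lemmas~\ref{lem:uw} and~\ref{lem:coord},
\begin{equation}
\label{eq:start}
a_0=X,\qquad a_1=TY+(T-1)Z,\qquad g_1=-X-TY+(T-1)Z.
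\end{equation}
Put $z=a_1a_0$. Since $a_0^2=a_1^2=1$, we have $z^{-1}=a_0a_1=a_0za_0$. So
$2g_1=z-z^{-1}$ commutes with $z$ and anticommutes with $a_0$, whence
$[g_1,z^ma_0]=z^{m+1}a_0-z^{m-1}a_0$. By (\ref{eq:GA}) the $a_m$ obey the same
recurrence, and $a_m=z^ma_0$ for $m=0,1$. Therefore
\begin{equation}
\label{eq:dihedral}
a_m=z^ma_0,\qquad\qquad 2g_m=[a_m,a_0]=z^m-z^{-m}\qquad\qquad(m\in\Z).
\end{equation}
By Lemma~\ref{lem:uw}, $z+z^{-1}=T(XY+YX)+(T-1)(ZX+XZ)=2-4T$. Hence
\begin{equation}
\label{eq:rec}
a_{m+1}+a_{m-1}=(2-4T)a_m,\qquad\qquad g_{m+1}+g_{m-1}=(2-4T)g_m.
\end{equation}

For $n\in\N$ let $V_n$ be the $\K$-span of the $3n$ matrices
\begin{equation}
\label{eq:3n}
a_{1-n},\ \ldots,\ a_n,\qquad g_1,\ \ldots,\ g_n.
\end{equation}
By (\ref{eq:start}), $V_1$ is spanned by $X$, $TY$, $(T-1)Z$. By (\ref{eq:rec})
and $g_0=0$, we have $V_{n+1}=V_n+TV_n$. So $V_n$ has the basis
\[
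T^iX,\qquad T^{i+1}Y,\qquad T^i(T-1)Z\qquad\qquad(0\leq i<n).
\]
Thus $\dim V_n=3n$, so the matrices (\ref{eq:3n}) are linearly independent.
Also the union of the $V_n$ is $\Delta$. This proves the assertion for
$\sigma\iota$.

By Lemma~\ref{lem:coord}, and since $T'$ and $T''$ are transcendental over
$\K$, the same proof applies to $\sigma\iota'$ and $\sigma\iota''$ with
$(X,Y,Z,T)$ replaced by $(Y,Z,X,T')$ and $(Z,X,Y,T'')$ respectively.
\end{pf}

\section{The main results}

\noindent
We can now prove the three statements from the Introduction.

\begin{theorem}
\label{thm:main}
With the above notation:
\begin{enumerate}
\item[\rm(i)] $\sigma:\boxtimes\to\Lp$ is an isomorphism of Lie algebras.
\item[\rm(ii)] The vector space $\boxtimes$ is the direct sum of
$\Omega,\Omega',\Omega''$.
\item[\rm(iii)] $\iota,\iota',\iota''$ are isomorphisms from $O$ onto
$\Omega,\Omega',\Omega''$ respectively.
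\end{enumerate}
\end{theorem}
\begin{pf}
Consider the linear maps
\[
O\oplus O\oplus O\ \xrightarrow{\ \ \mu\ \ }\ \boxtimes\
\xrightarrow{\ \ \sigma\ \ }\ \Lp,
\]
where $\mu(p,q,r)=\iota(p)+\iota'(q)+\iota''(r)$. By Corollary~\ref{cor:span},
Lemma~\ref{lem:delta} and Proposition~\ref{prop:basis}, the composition sends a
spanning list to a basis, so it is bijective. The map $\mu$ is surjective by
Proposition~\ref{prop:sum}. Hence $\sigma$ and $\mu$ are both bijective. The
first fact gives (i), and the second gives (ii) and (iii).
\end{pf}

\begin{theorem}
\label{thm:basis}
The list (\ref{eq:list}) is a basis for $O$, on which the bracket is given by
(\ref{eq:ons}). Thus $O$ is Onsager's algebra. The images of this basis under
$\iota,\iota',\iota''$ together form a basis for $\boxtimes$.
\end{theorem}
\begin{pf}
The list spans $O$ by Corollary~\ref{cor:span}, is linearly independent by
Proposition~\ref{prop:basis}, and satisfies (\ref{eq:ons}) by
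Proposition~\ref{prop:rel}. For the last assertion use
Theorem~\ref{thm:main}(ii),(iii).
\end{pf}

\section{Conclusion}

\noindent
The subalgebras described in \cite[Corollaries~12.4--12.6]{HT} can now be read
off.

\begin{corollary}
Let $h,i,j,k$ be the elements of $\I$ in any order.
\begin{enumerate}
\item[\rm(i)] $X_{hi},X_{ij},X_{jh}$ are a basis for a copy of $\sltwo$ in
$\boxtimes$.
\item[\rm(ii)] $X_{hi},X_{jk}$ generate a copy of the Onsager algebra.
\item[\rm(iii)] The generators other than $X_{ik},X_{ki}$ generate a copy of
$\sltwo\otimes\K[T,T^{-1}]$.
\end{enumerate}
\end{corollary}
\begin{pf}
Permutations of $\I$ preserve the relations in Definition~\ref{def:tet}, so we
may take $(h,i,j,k)=(1,2,3,0)$. The isomorphism $\sigma$ sends the elements in
(i) to $X,Y,Z$. The subalgebra in (ii) is $\Omega$. Let $M$ be the image under
$\sigma$ of the subalgebra in (iii). By Lemma~\ref{lem:coord},
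$M\subseteq\sltwo\otimes\K[T,T^{-1}]$. Equality holds because $M$ contains both
$\sltwo+\Delta=\sltwo\otimes\K[T]$ and
$\sltwo+\Delta'=\sltwo\otimes\K[T^{-1}]$.
\end{pf}

\section{A suggestion for further research}

\noindent
In the proof of Proposition~\ref{prop:rel} we divided by $n+1$. The following
note, which is not used above, shows that the hypothesis on the characteristic
cannot be dropped.

\begin{note}
\rm
Suppose that $\K$ has odd characteristic $p$. Then $\sigma$ still exists, but it
is not an isomorphism. To see this, let $\omega(u,w)$ be the residue at $T=0$ of
$T^{2p}\operatorname{tr}(u\,dw/dT)$. Since $T^{2p}$ has derivative $0$ and every
derivative has residue $0$, the form $\omega$ is a $2$-cocycle on $\Lp$. Each
$x_{ij}$ has at most a simple pole at $0$, and $2p\geq5$, so $\omega$ vanishes
on every pair that is bracketed when the relations of Definition~\ref{def:tet}
are evaluated at the $x_{ij}$. Hence $\sigma$ lifts to the central extension
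defined by $\omega$. If $\sigma$ were an isomorphism then this extension would
split, and $\omega$ would vanish on commuting pairs. However
$\omega(T^{-2p-1}Z,TZ)=2$. (The arXiv version of \cite{Elduque} assumes only
that the characteristic is not $2$. Characteristic $0$ is needed at the point
where it quotes the presentation theorem.)
\end{note}

\begin{problem}
\rm
Describe the kernel of $\sigma$ when $\K$ has odd characteristic.
\end{problem}

\end{document}
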